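\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Edge universality by localization]
{A short proof of soft and hard edge universality for random normal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the three theorems of Cronvall and Wennman on
universality for random normal matrices at hard, soft and soft/hard edges.
A single argument covers all three. Polynomials peaking at an edge point,
previously obtained from a global construction, are produced here by cutting off
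the Laplace transform of a test function in a small disc and applying
H\"ormander's estimate. The proof requires smoothness in place of
real-analyticity, and at a soft edge the droplet need only be regular near the
point of observation.
\end{abstract}

\maketitle

\section{Introduction}

The local eigenvalue statistics of a large random matrix are expected to depend
on the type of spectral point one looks at, and on little else. For normal
matrices the bulk statistics are described by the Ginibre kernel
\[
G(\zeta,\eta)=e^{\zeta\bar\eta-\frac12(|\zeta|^2+|\eta|^2)},
\]
see \cite{AHM,Ber}. At the boundary of the spectrum one finds instead the error
function kernel of Forrester and Honner \cite{FH}. Hedenmalm and Wennman
\cite{HW} proved that this kernel is universal when the boundary is a single
analytic curve, by means of an asymptotic expansion of the orthogonal
polynomials. A third kernel appears at a hard wall. It was found for fixed
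weights in \cite{Lub} and for radial potentials in \cite{ACC,Seo}.

Cronvall and Wennman \cite{CW} established universality at general analytic hard
edges, at soft edges of disconnected droplets, and at soft/hard edges. To our
knowledge theirs is the only proof in that generality. They bound the diagonal of
a limiting kernel from above by a Paley--Wiener argument, and from below by
constructing approximate reproducing kernels along an entire boundary curve. Most
of the work lies in this construction. Approximate kernels have since been used
for almost Hermitian gases in \cite{Am}, and soft edges in several variables are
treated in \cite{Mol} for tensorized and for radial potentials.

The purpose of this note is to show that the lower bound is a local matter, for
which no approximate kernel is needed. This leads to a brief and self-contained
proof of all three theorems.

\subsection{The normal matrix model and its edges}
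We write $dA=\pi^{-1}dx\,dy$ and $\Delta=\partial\bar\partial$, and
\emph{smooth} means $C^\infty$. Let $Q:\C\to\R$ be a smooth function with
\[
\liminf_{|z|\to\infty}\frac{Q(z)}{\log|z|^2}>1 .
\]
The eigenvalues of the associated $n\times n$ normal matrix have joint density
proportional to $\prod_{i<j}|z_i-z_j|^2\prod_j e^{-nQ(z_j)}$. Conditioned to avoid
an open set $\Omega$, they form a determinantal process on $\C\setminus\Omega$
with kernel
\[
K_n^\Omega(z,w)=\mathbf K_n^\Omega(z,w)\,e^{-\frac n2(Q(z)+Q(w))},\qquad z,w\in\C .
\]
Here $\mathbf K_n^\Omega$ is the reproducing kernel of the polynomials of degree
less than $n$ in $L^2(\C\setminus\Omega,e^{-nQ}dA)$. We drop the superscript when
$\Omega=\emptyset$.

Let $U^\mu(z)=\int\log\frac1{|z-w|}d\mu(w)$. The \emph{equilibrium measure}
$\sigma$ minimizes $\int(U^\mu+Q)\,d\mu$ among probability measures, and its
compact support $S$ is the \emph{droplet}. We need the following classical facts,
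see \cite[Chapter~I]{ST}, \cite{HM} and \cite[Proposition~2.1]{Ber}. For a
suitable constant $\gamma$, the function $\check Q_0=\gamma-2U^\sigma$ satisfies
\begin{equation}\label{eq:obstacle}
\check Q_0\le Q\ \text{ on }\C,\qquad \check Q_0=Q\ \text{ on }S,\qquad
\check Q_0\in C^{1,1}_{\rm loc}(\C).
\end{equation}
Being a potential, $\check Q_0$ is subharmonic, is harmonic off $S$, and equals
$\log|z|^2+\bigO(1)$ at infinity.

A point of $\partial S$ is \emph{regular} if, in some neighborhood of it, $S$ is
the closure of one side of a smooth arc. A \emph{cocycle} is a function
$g(\zeta)\overline{g(\eta)}$ with $g$ continuous and unimodular. Multiplying a
kernel by a cocycle does not change the point process.

\subsection{Main results}
Suppose first that $\Omega$ is one of the two components of the complement of a
smooth Jordan curve $\Gamma\subset\operatorname{Int}S$. The \emph{balayage} of
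$\sigma|_\Omega$ is the measure on $\Gamma$ which has the same mass as
$\sigma|_\Omega$ and, up to an additive constant, the same potential on
$\C\setminus\Omega$. As in \cite[Section~2]{CW}, we denote by $\rho$ its density
with respect to $|dz|/2\pi$. This density is positive, see Lemma~\ref{lem:obstacle}.

\begin{mainthm}[Hard edges]\label{thm:hard}
Let $\Omega$ be as above, bounded or not. Let $z_0\in\Gamma$, and let
$e^{i\theta}$ be the unit normal at $z_0$ pointing out of $\Omega$. There is a
cocycle $c$, independent of $n$, such that
\[
\frac{c(\zeta,\eta)}{n^2\rho(z_0)^2}\,
K_n^\Omega\Big(z_0+\frac{e^{i\theta}\zeta}{n\rho(z_0)},\,
z_0+\frac{e^{i\theta}\eta}{n\rho(z_0)}\Big)
\longrightarrow B(\zeta,\eta):=\int_0^1te^{-t(\zeta+\bar\eta)}dt
\]
locally uniformly on $\C^2$.
\end{mainthm}

The other two limits are expressed through the entire functions
\[
\Phi(s)=\frac1{\sqrt{2\pi}}\int_{-\infty}^0e^{-(t-s)^2/2}dt
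=\frac12\operatorname{erfc}\Big(\frac s{\sqrt2}\Big),\qquad
\Psi(s)=\frac1{\sqrt{2\pi}}\int_{-\infty}^0\frac{e^{-(t-s)^2/2}}{\Phi(t)}dt .
\]

\begin{mainthm}[Soft edges]\label{thm:soft}
Let $z_0\in\partial S$ be a regular point with $\Delta Q(z_0)>0$, and let
$e^{i\theta}$ be the unit normal at $z_0$ pointing out of $S$. There are cocycles
$c_n$ such that
\[
\frac{c_n(\zeta,\eta)}{n\Delta Q(z_0)}\,
K_n\Big(z_0+\frac{e^{i\theta}\zeta}{\sqrt{n\Delta Q(z_0)}},\,
z_0+\frac{e^{i\theta}\eta}{\sqrt{n\Delta Q(z_0)}}\Big)
\longrightarrow\Phi(\zeta+\bar\eta)\,G(\zeta,\eta)
\]
locally uniformly on $\C^2$.
\end{mainthm}

\begin{mainthm}[Soft/hard edges]\label{thm:softhard}
In the situation of Theorem~\ref{thm:soft}, suppose that all points of
$\partial S$ are regular, and let $\Omega=\C\setminus S$. There are cocycles $c_n$
such that
\[
\frac{c_n(\zeta,\eta)}{n\Delta Q(z_0)}\,
K_n^\Omega\Big(z_0+\frac{e^{i\theta}\zeta}{\sqrt{n\Delta Q(z_0)}},\,
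z_0+\frac{e^{i\theta}\eta}{\sqrt{n\Delta Q(z_0)}}\Big)
\longrightarrow\Psi(\zeta+\bar\eta)\,G(\zeta,\eta)
\]
locally uniformly on $\C^2$.
\end{mainthm}

These statements contain Theorems~1--3 of \cite{CW}. There it is assumed in
addition that $Q$, $\Gamma$ and all of $\partial S$ are real-analytic, that
$\Delta Q>0$ near $S$, and that $\check Q_0<Q$ off $S$.

\subsection{Outline of the proof}
After rescaling, the polynomials become a space of entire functions with
reproducing kernel $L_n$. The expected limit $L$ is the reproducing kernel of a
space of Laplace transforms $\int_IF(t)e^{t\zeta}dt$, where $I=(0,1)$ or
$I=(0,\infty)$. As in \cite{CW}, we compare the diagonals of the two kernels by
means of their extremal property, and then polarize.

\medskip
\noindent{\bf Step 1.} (Upper bound)\; A Bernstein--Walsh inequality shows that
limits of normalized polynomials are bounded in a half-plane. By the Paley--Wiener
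theorem they are Laplace transforms, and Fatou's lemma controls their norms. This
is the spectral embedding of \cite{CW}, which builds on \cite{AKM} and is related
to \cite{LL}. We have only rearranged it, so that the $L^2$ form of the
Paley--Wiener theorem suffices and the three cases merge.

\medskip
\noindent{\bf Step 2.} (Lower bound)\; The extremal function $L(\cdot,\eta)$
decays only like $1/|\zeta|$ along the edge, because its spectral density $F$ has
a jump at $t=0$. This is too slow for the usual localization by a cut-off.
However, the extremal value is a supremum, and it may be computed over the dense
class $F\in C_c^\infty(I)$. The Laplace transform of such an $F$ decays faster than
any power of $|\zeta|$ in every direction, even when measured with the weight
given by the obstacle function. We can therefore cut it off in a disc so small
that Taylor's formula describes the weights. The correction to a polynomial costs
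a power of $n$, which the decay absorbs.

\medskip
The choice of trial functions in Step~2 is the new point. It replaces the inverse
balayage, its discretization by point masses, the Riemann sum asymptotics and the
off-diagonal cancellation estimates of \cite{CW}, as well as the correction of
periods needed there for disconnected droplets. The tools are old. Cutting off and
solving a $\bar\partial$-equation is Tian's method of peak sections \cite{Tian}.
The obstacle function serves as a weight in H\"ormander's estimate in
\cite[Remark~3.5]{Ber}, see also \cite{Bay}, and such corrections are applied to
globally constructed functions in \cite{CW,HW}. For fixed weights, boundary
localization by fast decreasing polynomials is a related technique, see \cite{Tot}.

\section{The weights near an edge}

We treat the three theorems together. Let $E=\C\setminus\Omega$ and
$\Sigma=S\setminus\Omega$, and let $\nu$ be the unit normal to $\partial\Sigma$ at
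$z_0$ pointing \emph{into} $\Sigma$. The cases differ through the following data.
\[
\begin{array}{l|ccccc}
 & E & \nu & k & \lambda & J\\ \hline
\text{hard} & \C\setminus\Omega & e^{i\theta} & 1 & \rho(z_0) & (0,\infty)\\
\text{soft} & \C & -e^{i\theta} & 2 & \Delta Q(z_0) & \R\\
\text{soft/hard} & S & -e^{i\theta} & 2 & \Delta Q(z_0) & (0,\infty)
\end{array}
\]
If $k=2$ we put $\check Q=\check Q_0$. If $k=1$ we put $\check Q=\check Q_0$ on
$E$, and in $\Omega$ we let $\check Q$ be the harmonic function with boundary
values $Q$, subject to $\check Q=\log|z|^2+\bigO(1)$ at infinity if $\Omega$ is
unbounded. The first lemma collects standard properties of this obstacle function.

\begin{lem}\label{lem:obstacle}
We have $\lambda>0$, and the following hold.
\begin{enumerate}
\item[(a)] The function $\check Q$ is continuous and subharmonic on $\C$ and
harmonic off $\Sigma$, and $\check Q-\log(1+|z|^2)$ is bounded. Moreover
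$\check Q\le Q$ on $E$, with equality on $\Sigma$.
\item[(b)] There are a constant $C$ and polynomials $\ell_a$, $a\in\Sigma$, such
that
\[
|Q(z)-2\re\ell_a(z)|+|\check Q(z)-2\re\ell_a(z)|\le C|z-a|^k,\qquad |z-a|\le1 .
\]
\item[(c)] As $s\to0$ with $z_0+\nu s\notin\Sigma$, we have
\[
(Q-\check Q)(z_0+\nu s)=2\lambda(\re s)^k+\bigO(|s|^{k+1}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
A harmonic function which extends continuously to a smooth boundary arc, with
smooth values there, is smooth up to that arc \cite[Section~6.4]{GT}. Hence
$D=Q-\check Q$, restricted to $\C\setminus\Sigma$, is smooth up to
$\partial\Sigma$ near $z_0$, and it vanishes on $\partial\Sigma$. Derivatives of
$D$ are taken from this side.

Let $k=2$. Then (a) follows from \eqref{eq:obstacle}. The nonnegative $C^1$
function $D$ vanishes on $S$, and hence so does $\nabla D$. Thus $Q$ and
$\check Q$ have the same first-order Taylor polynomial $2\re\ell_a$ at $a\in S$,
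and (b) holds because both are $C^{1,1}_{\rm loc}$. Since $\nabla D=0$ along
$\partial S$, the Hessian of $D$ at $z_0$ annihilates the tangent vector. Its trace
is $4\Delta Q(z_0)$, because $\check Q$ is harmonic off $S$. This gives (c).

Let $k=1$. In $\Omega$ the function $\check Q_0-\check Q$ is bounded and
subharmonic with boundary values zero, so $\check Q_0\le\check Q$. Hence
$\check Q$ has the sub-mean value property also on $\Gamma$, and (a) follows. Since
$\check Q|_\Omega$ is smooth up to $\Gamma$, the function $\check Q$ is locally
Lipschitz, and (b) holds with $\ell_a=Q(a)/2$. The probability measure
$\Delta\check Q\,dA$ vanishes on $\Omega$ and equals $\sigma$ off
$\overline\Omega$, and its potential differs from $U^\sigma$ by a constant on $E$.
Its part on $\Gamma$ is therefore the balayage $\rho\,|dz|/2\pi$. By Green's
formula, this part is also $|dz|/4\pi$ times the jump of the normal derivative of
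$\check Q$. As $\check Q=Q$ on $\Sigma$, we get $\partial_\nu D(z_0)=2\rho(z_0)$,
which gives (c). Finally, $\check Q_0-\check Q$ equals $D$ near $\Gamma$ and is
nonconstant in $\Omega$, since $\sigma(\Omega)>0$. Hopf's lemma shows that
$\partial_\nu D(z_0)>0$.
\end{proof}

From now on $n$ is large, and $C$ denotes positive constants independent of $n$. We
write $x=\re\zeta$ and $x_+=\max(x,0)$, and set
\[
r_n=(n\lambda)^{-1/k},\qquad z_n(\zeta)=z_0+\nu r_n\zeta,\qquad R_n=r_n^{-1/4}.
\]

\begin{lem}\label{lem:taylor}
There are polynomials $h_n$ such that the functions
\[
q_n=nQ\circ z_n-2\re h_n,\qquad \check q_n=n\check Q\circ z_n-2\re h_n
\]
satisfy
\begin{equation}\label{eq:weights}
q_n(\zeta)=2x^k+o(1),\qquad \check q_n(\zeta)=2x_+^k+o(1),
\end{equation}
uniformly for $|\zeta|\le R_n$. If $k=1$, then $\im h_n$ does not depend on $n$.
\end{lem}

\begin{proof}
For $|\zeta|\le R_n$ we have $n|r_n\zeta|^{k+1}\le Cr_nR_n^3=o(1)$. Hence
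$nQ\circ z_n=P_n+o(1)$, where $P_n$ is the Taylor polynomial of degree $k$ of
$nQ\circ z_n$ at the origin. The polynomial $P_n-2x^k$ is harmonic: it is affine if
$k=1$, and $\Delta P_n=1=\Delta(2x^2)$ if $k=2$. Writing it as $2\re h_n$ with
$h_n(0)$ real, we obtain the first formula. If $k=1$, then $nr_n$ is constant, so
only the constant term of $h_n$ depends on $n$.

By Lemma~\ref{lem:obstacle}, $q_n-\check q_n$ equals $0$ if $z_n(\zeta)\in\Sigma$,
and $2x^k+o(1)$ otherwise. Since $\partial\Sigma$ is smooth near $z_0$, the first
alternative holds for $x>Cr_nR_n^2$ and the second for $x<-Cr_nR_n^2$. In the
remaining strip $x=o(1)$. The second formula follows.
\end{proof}

\section{Convergence of the kernels}

For a function $v$ on $\C$ put $T_nv=r_n\,(v\circ z_n)\,e^{-h_n}$. Let
$E_n=z_n^{-1}(E)$, and consider the space of entire functions
\[
\cP_n=\{T_np:\ p\in\C[z],\ \deg p<n\},\qquad
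\|f\|_n^2=\int_{E_n}|f|^2e^{-q_n}dA .
\]
Since $\|T_np\|_n^2=\int_E|p|^2e^{-nQ}dA$, the reproducing kernel $L_n$ of $\cP_n$
satisfies
\begin{equation}\label{eq:rescaled}
r_n^2\,K_n^\Omega(z_n(\zeta),z_n(\eta))\,e^{-i\im(h_n(\zeta)-h_n(\eta))}
=L_n(\zeta,\eta)\,e^{-\frac12(q_n(\zeta)+q_n(\eta))}.
\end{equation}
It has the extremal property
\begin{equation}\label{eq:extremal}
L_n(\eta,\eta)=\max\{|f(\eta)|^2:\ f\in\cP_n,\ \|f\|_n=1\}.
\end{equation}

The indicator of $E_n$ tends to $1_J(x)$ almost everywhere. In view of
\eqref{eq:weights}, the natural limiting norm is
\[
\|f\|^2=\int_{\{x\in J\}}|f(\zeta)|^2e^{-2x^k}dA(\zeta).
\]
Suppose that $e^{ct}F(t)\in L^2(0,\infty)$ for every real $c$, and let
$\cL F(\zeta)=\int_0^\infty F(t)e^{t\zeta}dt$. Plancherel's theorem on each
vertical line, followed by Tonelli's theorem, gives
\begin{equation}\label{eq:plancherel}
\|\cL F\|^2=\int_0^\infty|F(t)|^2m(t)\,dt,\qquad m(t)=2\int_Je^{2tx-2x^k}dx .
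\end{equation}
The set $I=\{t>0:m(t)<\infty\}$ is $(0,1)$ if $k=1$ and $(0,\infty)$ if $k=2$. On
$I$ we have
\begin{equation}\label{eq:m}
m(t)=\begin{cases}
(1-t)^{-1}&\text{(hard)},\\
\sqrt{2\pi}\,e^{t^2/2}&\text{(soft)},\\
\sqrt{2\pi}\,e^{t^2/2}\,\Phi(-t)&\text{(soft/hard)}.
\end{cases}
\end{equation}
We will show that $L_n$ converges to
\[
L(\zeta,\eta)=\int_Ie^{t(\zeta+\bar\eta)}\frac{dt}{m(t)} .
\]
Note that $L(\eta,\eta)$ is the squared norm of the functional
$F\mapsto\int_IF(t)e^{t\eta}dt$ on $L^2(I,m\,dt)$.

\subsection{Limit functions and the upper bound}
We start with a Bernstein--Walsh inequality. Bounds of this kind are known, see
\cite[Lemma~3.3]{Ber} and \cite{CW}. The following standard argument covers the
three cases at once.

\begin{lem}\label{lem:BW}
Every $f\in\cP_n$ satisfies $|f|^2\le C\|f\|_n^2\,e^{\check q_n}$ on $\C$.
\end{lem}

\begin{proof}
Let $f=T_np$. By Lemma~\ref{lem:obstacle}(a), the continuous function
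$|p|e^{-n\check Q/2}$ is subharmonic off $\Sigma$ and tends to zero at infinity.
It therefore attains its maximum $M$ over $\C$ at a point $a\in\Sigma$. Put
$g=pe^{-n\ell_a}$. By Lemma~\ref{lem:obstacle}(b), and since $nr_n^k$ is constant,
we have $|g(a)|=M$, and on the disc $\D(a,r_n)$ we have
\[
|g|\le CM,\qquad |g|^2\le C|p|^2e^{-nQ}.
\]
The Schwarz lemma gives $|g|\ge M/2$ on $\D(a,\delta r_n)$, with $\delta>0$
independent of $n$ and $p$. The set $E$ is either the plane or a region with smooth
compact boundary, so it contains a fixed proportion of the area of this disc. Hence
\[
r_n^2M^2\le C\int_E|p|^2e^{-nQ}dA=C\|f\|_n^2 .
\]
The left-hand side is the maximum of $|f|^2e^{-\check q_n}$.
\end{proof}

\begin{lem}\label{lem:upper}
For every $\eta\in\C$ we have $\limsup_nL_n(\eta,\eta)\le L(\eta,\eta)$.
\end{lem}

\begin{proof}
Let $f_n$ be extremal in \eqref{eq:extremal}, and pass to a subsequence realizing
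the upper limit. By Lemma~\ref{lem:BW}, \eqref{eq:weights} and Montel's theorem, a
further subsequence converges locally uniformly to an entire function $f$ with
$|f|^2\le Ce^{2x_+^k}$. Fatou's lemma gives $\|f\|\le1$.

By Fubini's theorem, $f$ is square integrable on the line $x=c$ for some
arbitrarily large $c$. In the half-plane $x<c$ the function $f$ is bounded, so it is
the Poisson integral of its values on that line. Its $L^2$ norms on the vertical
lines of the half-plane are therefore uniformly bounded. The Paley--Wiener theorem
\cite[Theorem~19.2]{Rud} states that a holomorphic function with this property is
of the form $\cL F$ with $e^{ct}F\in L^2(0,\infty)$. By Fourier uniqueness, $F$ does
not depend on $c$. Now \eqref{eq:plancherel} shows that $F$ vanishes almost
everywhere off $I$ and has norm at most one in $L^2(I,m\,dt)$. Thus
$|f(\eta)|^2\le L(\eta,\eta)$.
\end{proof}

\subsection{Trial functions and the lower bound}
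We use the following case of H\"ormander's theorem \cite[Theorem~4.4.2]{Hor}. If
$\varphi$ is subharmonic on $\C$ and $w\in L^2(e^{-\varphi}dA)$, then the equation
$\bar\partial u=w$ has a solution with
\begin{equation}\label{eq:hormander}
\int_\C\frac{|u|^2e^{-\varphi}}{(1+|z|^2)^2}\,dA\le\int_\C|w|^2e^{-\varphi}dA .
\end{equation}
No strict subharmonicity is required.

\begin{lem}\label{lem:correction}
For every smooth function $g$ supported in $\{|\zeta|\le R_n\}$ there is an
$f\in\cP_n$ with
\[
\int_\C|g-f|^2e^{-\check q_n}dA\le
Cr_n^{-2}\int_\C|\bar\partial g|^2e^{-\check q_n}dA ,
\]
where $C$ is independent of $g$ and $n$.
\end{lem}

\begin{proof}
Write $g=T_nv$, so that $v$ is supported in $\D(z_0,1)$. Apply
\eqref{eq:hormander} with $\varphi=(n-2)\check Q$ and $w=\bar\partial v$. Since
$e^{\check Q}$ is comparable to $1+|z|^2$, which is bounded on $\D(z_0,1)$, we get
\[
\int_\C|u|^2e^{-n\check Q}dA\le C\int_\C|\bar\partial v|^2e^{-n\check Q}dA .
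\]
The function $p=v-u$ is entire and $\int|p|^2(1+|z|^2)^{-n}dA<\infty$, so $p$ is a
polynomial of degree less than $n$. Take $f=T_np$ and change variables, noting
that $|\bar\partial g|=r_n|T_n(\bar\partial v)|$.
\end{proof}

\begin{lem}\label{lem:lower}
For every $\eta\in\C$ we have $\liminf_nL_n(\eta,\eta)\ge L(\eta,\eta)$.
\end{lem}

\begin{proof}
Fix a nonzero $F\in C_c^\infty(I)$ and put $f=\cL F$. For $t$ in the support of $F$
and all real $x$ we have $tx\le x_+^k+C$. Indeed, $t$ is positive and bounded, and
$t<1$ if $k=1$. Integration by parts gives $\zeta^5f=-\cL[F^{(5)}]$, and hence
$|f(\zeta)|\le C(1+|\zeta|)^{-5}e^{x_+^k}$ on $\C$. By \eqref{eq:weights},
\begin{equation}\label{eq:decay}
|f(\zeta)|^2e^{-\check q_n(\zeta)}\le C(1+|\zeta|)^{-10},\qquad|\zeta|\le R_n .
\end{equation}

Let $\chi:\C\to[0,1]$ be smooth, supported in $\D(0,1)$ and equal to one on
$\D(0,\frac12)$. Put $\chi_n(\zeta)=\chi(\zeta/R_n)$. The integral
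$\int|\bar\partial\chi_n|^2dA$ does not depend on $n$, and $\bar\partial\chi_n$
vanishes for $|\zeta|<R_n/2$. Lemma~\ref{lem:correction} with $g=\chi_nf$, together
with \eqref{eq:decay}, therefore gives $f_n\in\cP_n$ such that $u_n=\chi_nf-f_n$
satisfies
\begin{equation}\label{eq:small}
\int_\C|u_n|^2e^{-\check q_n}dA\le Cr_n^{-2}R_n^{-10}=CR_n^{-2}\to0 .
\end{equation}

On $\D(\eta,1)$ the function $u_n$ is holomorphic and $\check q_n$ is uniformly
bounded. By \eqref{eq:small} and the mean value inequality $u_n(\eta)\to0$, that is,
$f_n(\eta)\to f(\eta)$. Next, $e^{-q_n}\le e^{-\check q_n}$ on $E_n$ by
Lemma~\ref{lem:obstacle}(a). Thus \eqref{eq:small} gives $\|u_n\|_n\to0$, while
\eqref{eq:decay} and dominated convergence give $\|\chi_nf\|_n\to\|f\|$. Hence
$\|f_n\|_n\to\|f\|$. From \eqref{eq:extremal} and \eqref{eq:plancherel} we conclude
that
\[
\liminf_{n\to\infty}L_n(\eta,\eta)\ge\frac{|f(\eta)|^2}{\|f\|^2}
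=\frac{\big|\int_IF(t)e^{t\eta}dt\big|^2}{\int_I|F(t)|^2m(t)\,dt}.
\]
Since $C_c^\infty(I)$ is dense in $L^2(I,m\,dt)$, the supremum of the right-hand
side over $F$ is $L(\eta,\eta)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:hard}, \ref{thm:soft} and \ref{thm:softhard}}
The kernels $L_n$ and $L$ are entire in $(\zeta,\bar\eta)$. By the Cauchy--Schwarz
inequality and Lemma~\ref{lem:BW},
\[
|L_n(\zeta,\eta)|^2\le L_n(\zeta,\zeta)L_n(\eta,\eta)
\le Ce^{\check q_n(\zeta)+\check q_n(\eta)},
\]
so the $L_n$ form a normal family. By Lemmas~\ref{lem:upper} and \ref{lem:lower},
every limit point agrees with $L$ on the diagonal, and therefore everywhere. Thus
$L_n\to L$ locally uniformly. By \eqref{eq:rescaled} and \eqref{eq:weights},
\begin{equation}\label{eq:limit}
r_n^2\,K_n^\Omega(z_n(\zeta),z_n(\eta))\,e^{-i\im(h_n(\zeta)-h_n(\eta))}
\longrightarrow L(\zeta,\eta)\,e^{-(\re\zeta)^k-(\re\eta)^k}
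\end{equation}
locally uniformly on $\C^2$. It remains to insert \eqref{eq:m}. Put
$s=\zeta+\bar\eta$.

At a hard edge,
\[
L(\zeta,\eta)=\int_0^1(1-t)e^{ts}dt=e^sB(\zeta,\eta),
\]
so the limit in \eqref{eq:limit} is $e^{i\im(\zeta-\eta)}B(\zeta,\eta)$. Since
$\im h_n$ does not depend on $n$, this proves Theorem~\ref{thm:hard}.

In the other two cases $\nu=-e^{i\theta}$, so we evaluate \eqref{eq:limit} at
$(-\zeta,-\eta)$. Completing the square and replacing $t$ by $-t$, we find
\[
L(-\zeta,-\eta)=\int_0^\infty e^{-ts}\frac{dt}{m(t)}=
\begin{cases}
e^{s^2/2}\,\Phi(s)&\text{(soft)},\\
e^{s^2/2}\,\Psi(s)&\text{(soft/hard)}.
\end{cases}
\]
Finally,
\[
e^{s^2/2-(\re\zeta)^2-(\re\eta)^2}=e^{\frac i2\im(\zeta^2-\eta^2)}\,G(\zeta,\eta),
\]
and the first factor on the right is a cocycle. This proves
Theorems~\ref{thm:soft} and \ref{thm:softhard}. \qed

\end{document}
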